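\documentclass{amsart}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\ock}{\omega_{1}^{\mathrm{ck}}}
\newcommand{\define}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{Highness for Scott rank via group trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franklin, Rossegger, and Turetsky showed that, for $0<\alpha<\ock$, a degree is high for Scott rank $\alpha$ exactly when it computes all $\Delta^0_{2\alpha+1}$ sets. We give a short proof that treats every $\alpha$ with one explicit structure, the group tree of a tree of Skolem witnesses. It uses no jump inversion, no pairs of structures theorem, and no construction in stages.
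\end{abstract}

\maketitle

An oracle is high for a class of problems if it solves all of them. Calvert, Franklin, and Turetsky~\cite{cft} studied this notion for the problem of finding isomorphisms between computable structures, and Franklin, Rossegger, and Turetsky~\cite{frt} calibrated it by Scott rank. The main theorem of the latter paper says that each unit of Scott rank costs two Turing jumps. Our purpose is to give an elementary proof of that theorem.

Our conventions for infinitary formulas and the hyperarithmetical hierarchy are those of Ash and Knight~\cite{ak}. Products of ordinals are the usual ones, so $2(\lambda+n)=\lambda+2n$ for limit $\lambda$ and finite $n$. Definability always means definability without parameters.

\begin{definition}[Montalb\'an~\cite{mon}]
The \define{Scott rank} of a countable structure is the least $\alpha$ for which each automorphism orbit of tuples has a $\Sinf{\alpha}$ definition.
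\end{definition}

\begin{definition}[\cite{frt}]
A degree is \define{high for Scott rank $\alpha$} if it computes an isomorphism between any two isomorphic computable structures of Scott rank $\alpha$.
\end{definition}

The substance of the theorem is the existence of a structure of Scott rank $\alpha$ with two computable copies such that every isomorphism between them computes a complete $\Pi^0_{2\alpha}$ set. In~\cite{frt} this is split into three cases. Rank $1$ is handled by a construction in stages, driven by a liminf approximation. For other successor ranks, that construction is relativized and then passed through both the unfriendly jump inversion of Harrison-Trainor~\cite{ht} and the friendly jump inversion of~\cite{ghkmms}. Limit ranks require a separate construction, which follows~\cite{cdhm} and uses the pairs of structures theorem~\cite{ak90}. Andrews, Gonzalez, and Zhu~\cite{agz} have since extended unfriendly jump inversion to all computable ordinals.

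We replace all of this by two short inductions on tree rank. In a tree of attempts to witness a statement, each block $\forall\exists$ adds at most $\omega$ to the rank of a failed attempt. In the structure associated with a tree, adding $\omega$ to the tree rank adds only $1$ to the Scott rank, because the complement of a subgroup is a union of its cosets. Together these account for the factor of two.

Several ingredients are borrowed. The structure associated with a tree is the \define{group tree} of Makkai~\cite{mak} and Morozov~\cite{mor}, as presented by Knight and Millar~\cite{km}. They applied it to trees whose ordinal ranks are bounded on each level in order to obtain Scott rank $\ock$, and our Lemma~\ref{lem:structure} is a quantitative version of that idea. Turetsky~\cite{tur} and Csima and Rossegger~\cite{cr} used related codings of paths by automorphisms to study categoricity. Making isomorphisms compute a bound on a modulus is the strategy of~\cite{cdhm,frt}, and moduli for hyperarithmetical sets go back to Jockusch and McLaughlin~\cite{jm}. What we add is the quantifier count in Lemma~\ref{lem:definable} and the observation, in Lemma~\ref{lem:tree}, that the classical tree of Skolem functions for a modulus has just the bounds needed to exploit it. Apart from basic properties of the hyperarithmetical hierarchy, the only result we quote is Karp's theorem on back-and-forth relations.

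Section~\ref{sec:theorem} states the theorem and proves its easy direction. Section~\ref{sec:groups} bounds the Scott rank of a group tree. Section~\ref{sec:trees} defines the tree and finishes the proof.

\section{The characterization of highness}\label{sec:theorem}

The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1]{frt}}]\label{thm:main}
Let $0<\alpha<\ock$. The degrees that are high for Scott rank $\alpha$ are exactly those that compute every $\Delta^0_{2\alpha+1}$ set.
\end{theorem}

Fix such an $\alpha$ for the rest of the paper. We also fix a notation for $2\alpha+1$ and identify smaller ordinals with the notations below it. Recall that the $\Sigma^0_0$ and $\Pi^0_0$ sets are the computable ones. For $\gamma>0$, the $\Pi^0_\gamma$ sets are the intersections $\bigcap_iX_i$ where $X_i$ is $\Sigma^0_{\delta_i}$ and $\delta_i<\gamma$, with $\delta_i$ and an index for $X_i$ computable from $i$. The $\Sigma^0_\gamma$ sets are described dually, and both descriptions are uniform in indices. For $\gamma>0$, a complete $\Pi^0_\gamma$ set is not $\Delta^0_\gamma$, and the sets it computes are exactly the $\Delta^0_{\gamma+1}$ sets.

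One direction of Theorem~\ref{thm:main} is a standard back-and-forth argument, the same as in~\cite{frt}.

\begin{lemma}\label{lem:easy}
If $\A\cong\B$ are computable structures of Scott rank $\beta$, where $0<\beta\leq\alpha$, then there is a $\Delta^0_{2\beta+1}$ isomorphism between them.
\end{lemma}
\begin{proof}
Write $(\A,\bar a)\leq_0(\B,\bar b)$ if the tuples agree on the first $|\bar a|$ atomic formulas, and for $\gamma>0$ let
\[
(\A,\bar a)\leq_\gamma(\B,\bar b)\iff(\forall\delta<\gamma)\,\forall\bar d\,\exists\bar c\ \ (\B,\bar b\bar d)\leq_\delta(\A,\bar a\bar c).
\]
Since $\delta<\gamma$ implies $2\delta+1<2\gamma$, effective transfinite recursion shows that $\leq_\gamma$ is $\Pi^0_{2\gamma}$. Karp's theorem (\cite{karp}; see \cite[Chapter 15]{ak}) says that $(\A,\bar a)\leq_\beta(\B,\bar b)$ holds exactly when $\bar a$ satisfies all the $\Sinf{\beta}$ formulas that $\bar b$ does. One of these formulas defines the orbit of $\bar b$, so the relation holds exactly when $(\A,\bar a)\cong(\B,\bar b)$. A complete $\Pi^0_{2\beta}$ set therefore decides which finite maps extend to isomorphisms, and it builds an isomorphism by extending such a map alternately in its domain and its range.
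\end{proof}

\section{Scott ranks of group trees}\label{sec:groups}

In this section we reduce the other direction to a problem about trees. Let $T\subseteq\omega^{<\omega}$ be a nonempty tree. As usual, $\rk(\sigma)=\infty$ if $\sigma$ lies on an infinite path of $T$, and otherwise $\rk(\sigma)=\sup\{\rk(\tau)+1:\tau\text{ is a child of }\sigma\text{ in }T\}$. We regard $\infty$ as larger than every ordinal. Thus $\rk(\sigma)\geq\xi+1$ if and only if $\sigma$ has a child of rank at least $\xi$.

\begin{definition}
$T$ is \define{$\alpha$-bounded} if for each $n$ there is $\xi<\omega\alpha$ such that every node of length $n$ has rank less than $\xi$ or rank $\infty$.
\end{definition}

Let $G_n$ be the group of finite sets of nodes of length $n$ under symmetric difference, written $+$. Equivalently, $G_n$ is the vector space over $\mathbb F_2$ with these nodes as a basis. We take the $G_n$ to be pairwise disjoint and write $0_n$ for the zero of $G_n$. Let $p\colon G_{n+1}\to G_n$ be the linear map sending each node to its parent.

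\begin{definition}
The \define{group tree} $\G(T)$ has universe $\bigcup_nG_n$ and carries
\begin{enumerate}
\item a unary predicate for each $G_n$,
\item the function $p$, extended by the identity on $G_0$, and
\item for each $n$ and $g\in G_n$, the translation $t_g(x)=x+g$ of $G_n$, extended by the identity elsewhere.
\end{enumerate}
\end{definition}

Neither addition nor the zeros are in the language. If $T$ is computable, then so is $\G(T)$. For $\xi$ an ordinal or $\infty$, let $H^\xi_n$ be the subgroup of $G_n$ spanned by the nodes of rank at least $\xi$. The first lemma is essentially due to Morozov; see~\cite[Section 3]{km}.

\begin{lemma}\label{lem:orbit}
The automorphism orbit of $0_n$ is $H^\infty_n$. Moreover, if $f$ is an automorphism and $\sigma\in f(0_n)$, then $f$ computes a path of $T$ through $\sigma$.
\end{lemma}
\begin{proof}
For every $m$ we have $p(f(0_{m+1}))=f(0_m)$, so each node in $f(0_m)$ has a child in the finite set $f(0_{m+1})$. Starting from $\sigma$ and always taking the least such child, $f$ computes a path. In particular, $f(0_n)\in H^\infty_n$.

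Conversely, given a path $\pi$, add $\{\pi{\upharpoonright}m\}$ to every element of $G_m$, for all $m$. This permutation commutes with $p$ and with the translations, so it is an automorphism. A composition of finitely many such automorphisms sends $0_n$ to any given element of $H^\infty_n$.
\end{proof}

The next lemma is where a quantifier is saved. Its limit step imitates the proof that an open subgroup of a topological group is closed. The formulas it produces need not be computable.

\begin{lemma}\label{lem:definable}
If $\xi<\omega\beta$, then $H^\xi_n$ is $\Sinf{\beta}$-definable in $\G(T)$.
\end{lemma}
\begin{proof}
We use induction on $\xi$, for all $n$ and $\beta$ at once. We have $H^0_n=G_n$. We also have $H^{\xi+1}_n=p(H^\xi_{n+1})$, and the image of a $\Sinf{\beta}$-definable set under $p$ is $\Sinf{\beta}$-definable.

If $\xi$ is a limit, then $\xi=\omega\gamma$ with $0<\gamma<\beta$. Let $\eta<\xi$. By induction, $H^\eta_n$ has a $\Sinf{\gamma}$ definition $\phi$. Since $H^\eta_n$ is a subgroup, it is also defined by the $\Pinf{\gamma}$ formula
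\[
G_n(x)\land\bigwedge_{g\in G_n\setminus H^\eta_n}\neg\phi(t_g(x)),
\]
which says that $x$ lies in no other coset. Hence $H^\xi_n=\bigcap_{\eta<\xi}H^\eta_n$ is $\Pinf{\gamma}$-definable, and so $\Sinf{\beta}$-definable.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $T$ be a computable $\alpha$-bounded tree with a path. There are isomorphic computable structures $\A$ and $\B$ of Scott rank at most $\alpha$ such that every isomorphism $\B\to\A$ computes a path of $T$.
\end{lemma}
\begin{proof}
Expand $\G(T)$ by one constant in two ways: $\B=(\G(T),0_0)$ and $\A=(\G(T),\{\langle\rangle\})$, where $\langle\rangle$ is the root. By Lemma~\ref{lem:orbit}, these are isomorphic and every isomorphism $\B\to\A$ computes a path.

Since $T$ is $\alpha$-bounded, the orbit $H^\infty_n$ of $0_n$ in $\G(T)$ equals $H^\xi_n$ for some $\xi<\omega\alpha$. By Lemma~\ref{lem:definable}, it has a $\Sinf{\alpha}$ definition $\phi_n$. If $a\in G_k$ and $k\leq n$, then $a=t_a(p^{n-k}(0_n))$. So every tuple has the form $\bar u(0_n)$ for some $n$ and some tuple of terms $\bar u$, and its orbit is defined by the $\Sinf{\alpha}$ formula
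\[
\exists y\,\bigl(\phi_n(y)\land\bar x=\bar u(y)\bigr).
\]
Finally, the orbit of $\bar a$ in an expansion $(\G(T),c)$ is defined by substituting the new constant into the definition of the orbit of $c\bar a$ in $\G(T)$.
\end{proof}

\section{Bounded trees and the hard direction}\label{sec:trees}

It remains to find a computable $\alpha$-bounded tree that has paths, all of which compute a complete $\Pi^0_{2\alpha}$ set.

\subsection{Statements and a modulus}

For $\beta\leq\alpha$, let $C_\beta$ be a many-one complete $\Pi^0_{2\beta}$ set, uniformly in $\beta$. A \define{statement of level $\beta$} is a pair $x=(\beta,k)$, and it is \define{true} if $k\in C_\beta$. Truth at level $0$ is decidable.

For $\beta>0$, write $C_\beta=\bigcap_iX_i$, where $X_i$ is $\Sigma^0_{\delta_i}$ and $\delta_i<2\beta$. Let $\beta[i]<\beta$ be the ordinal with $\delta_i\in\{2\beta[i],2\beta[i]+1\}$. Then $X_i$ is an effective union of $\Pi^0_{2\beta[i]}$ sets, each of which reduces uniformly to $C_{\beta[i]}$. So from a statement $x$ of level $\beta$ and numbers $i,j$ we can compute a statement $x[i,j]$ of level $\beta[i]$ in such a way that
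\begin{equation}\label{eq:unfold}\tag{$\ast$}
x\text{ is true}\iff\forall i\,\exists j\ \ x[i,j]\text{ is true}.
\end{equation}
At level $0$ we put $0[i]=0$ and $x[i,j]=x$, so that \eqref{eq:unfold} holds for all statements.

We obtain a modulus by asking for bounds on the two quantifiers in \eqref{eq:unfold}.

\begin{lemma}\label{lem:modulus}
There is a $\Pi^0_{2\alpha}$ relation $P(e,m)$ such that
\begin{enumerate}
\item for each $e$, $P(e,m)$ holds for all but finitely many $m$, and
\item every function $h$ satisfying $\forall e\,P(e,h(e))$ computes $C_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D(x,i,j)$ say that $x[i,j]$ is true, and let $E(x,i)$ be $\exists j\,D(x,i,j)$. Both relations are $\Delta^0_{2\alpha}$, because $2\beta[i]+1<2\alpha$ for all $\beta\leq\alpha$ and all $i$. Let the numbers $e$ code the statements $x$ and the pairs $\langle x,i\rangle$, and define
\begin{align*}
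P(x,m)&\iff\bigl[(\forall i\leq m)\,E(x,i)\bigr]\to\forall i\,E(x,i),\\
P(\langle x,i\rangle,m)&\iff E(x,i)\to(\exists j\leq m)\,D(x,i,j).
\end{align*}
This relation is $\Pi^0_{2\alpha}$, and each implication holds for all large $m$. If $h$ is as in (2), then \eqref{eq:unfold} becomes
\[
x\text{ is true}\iff(\forall i\leq h(x))\,(\exists j\leq h(\langle x,i\rangle))\ \ x[i,j]\text{ is true}.
\]
This gives an $h$-computable recursive procedure for deciding truth: answer directly at level $0$, and at a positive level make the finitely many calls to lower levels shown on the right. By induction on the level, the procedure halts with the correct answer.
\end{proof}

\subsection{The tree of witnesses}

Our tree consists of the finite attempts to choose witnesses for $\forall e\,\exists m\,P(e,m)$, and then for all the statements to which those choices commit us.

\begin{lemma}\label{lem:tree}
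There is a computable $\alpha$-bounded tree $T$ with a path such that every path of $T$ computes $C_\alpha$.
\end{lemma}
\begin{proof}
Take $P$ from Lemma~\ref{lem:modulus}. Since $C_\alpha$ is complete, we can compute statements $z_{e,m}$ of level $\alpha$ such that $z_{e,m}$ is true if and only if $P(e,m)$ holds. A string $\sigma=(j_1,\dots,j_N)$ determines statements $x_1,\dots,x_N$, its \define{assertions}, as follows. Write $n=2^k(2i+1)$, so that $k<n$, and let
\[
x_n=\begin{cases}z_{i,j_n}&\text{if }k=0,\\ x_k[i,j_n]&\text{if }k>0.\end{cases}
\]
Extending a string does not change its earlier assertions. The level of $x_n$ is an ordinal $\alpha_n$ that depends only on $n$, and $\alpha_n<\alpha$ when $n$ is even. Let
\[
T=\{\sigma:\sigma\text{ makes no false assertion of level }0\}.
\]
This is a computable tree.

If all the assertions of $\sigma$ are true, then we can choose a next entry whose assertion is also true, using Lemma~\ref{lem:modulus}(1) at an odd position and \eqref{eq:unfold} at an even one. So every such $\sigma$, and in particular the root, lies on a path. A false assertion, on the other hand, bounds the rank.

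\begin{claim}\label{cl:rank}
Let $k\geq1$, and let $x$ be a false statement of level $\beta>0$. There is $\xi<\omega\beta$ such that every $\sigma\in T$ whose $k$th assertion is $x$ has rank less than $\xi$.
\end{claim}
\begin{proof}
We use induction on $\beta$. By \eqref{eq:unfold}, there is an $i$ such that $x[i,j]$ is false for all $j$. Let $\gamma=\beta[i]$, $n=2^k(2i+1)$, and $\xi=\omega\gamma+n<\omega\beta$. Suppose that the $k$th assertion of $\sigma$ is $x$ and $\rk(\sigma)\geq\xi$. Then $\sigma$ has an extension $\tau\in T$ of length $|\sigma|+n$ with $\rk(\tau)\geq\omega\gamma$. The $n$th assertion of $\tau$ is some $x[i,j]$, a false statement of level $\gamma$. This contradicts $\tau\in T$ if $\gamma=0$, and the induction hypothesis if $\gamma>0$.
\end{proof}

By the claim, a path $(j_1,j_2,\dots)$ makes only true assertions. Hence $h(e)=j_{2e+1}$ satisfies $\forall e\,P(e,h(e))$, and the path computes $C_\alpha$.

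To see that $T$ is $\alpha$-bounded, fix $N$. A node of length $N$ that lies on no path makes a false assertion, necessarily of positive level, at some position $k\leq N$. If $k$ is even, then by Claim~\ref{cl:rank} the node has rank less than $\omega\alpha_k$, and $\omega\alpha_k<\omega\alpha$. If $k=2e+1$, then the assertion is one of the \emph{finitely many} false statements $z_{e,m}$, and the claim supplies a bound below $\omega\alpha$ for each of them. In total we have finitely many bounds below $\omega\alpha$, and the largest works for all such nodes.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:easy}, a degree that computes every $\Delta^0_{2\alpha+1}$ set is high for Scott rank $\alpha$.

For the converse, apply Lemma~\ref{lem:structure} to the tree of Lemma~\ref{lem:tree}. We obtain computable $\A\cong\B$ of Scott rank $\beta\leq\alpha$ such that every isomorphism between them computes $C_\alpha$. In particular, no such isomorphism is $\Delta^0_{2\alpha}$. Since $\beta<\alpha$ implies $2\beta+1<2\alpha$, Lemma~\ref{lem:easy} shows that $\beta=\alpha$.\footnote{If Scott rank $0$ is allowed, it is excluded in the same way. In that case the finite maps that extend to isomorphisms are those that preserve atomic types. This is a $\Pi^0_1$ condition, so there would be a $\Delta^0_2$ isomorphism.} A degree that is high for Scott rank $\alpha$ therefore computes $C_\alpha$, and with it every $\Delta^0_{2\alpha+1}$ set.
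\end{proof}

\begin{remark}
The infinite language is only a convenience. One can add a disjoint copy of $(\omega,0,S)$ to $\G(T)$ and use it to index the predicates $G_n$ by a single binary relation and the translations by a single binary function. Each new element is named by a closed term, so the automorphisms and the complexity of the formulas above are unchanged. Thus the same proof works for finite languages.
\end{remark}

\end{document}
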